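# Three limit cycles for the linear trigonometric Abel equation: a proof by Rolle's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Huang and Liu proved that the Abel equation $\dot x=g(t)x^3+f(t)x^2$, with $f$ and $g$ trigonometric polynomials of degree at most one, has at most three limit cycles. We give a short, self-contained proof. If there are three non-zero periodic solutions, Rolle's theorem produces two disjoint chords of the unit circle, and these chords force $f$ to be a multiple of $g$.

## 1. Introduction

Consider the equation

$$\dot x=g(t)x^3+f(t)x^2, \tag{1}$$

where

$$g(t)=a_0+a_1\sin t+a_2\cos t,\qquad f(t)=b_0+b_1\sin t+b_2\cos t.$$

A solution is *periodic* if it is defined on $[0,2\pi]$ and $x(0)=x(2\pi)$. A *limit cycle* is a periodic solution that is isolated among periodic solutions.

**Theorem 1** (Yu–Huang–Liu [8]). *For all real $a_0,a_1,a_2,b_0,b_1,b_2$, equation (1) has at most three limit cycles, including $x=0$. This bound is attained.*

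### Previous results

Álvarez, Gasull and Giacomini [1] found examples with three limit cycles. They also proved that there is at most one non-zero periodic solution if some linear combination of $f$ and $g$, not identically zero, does not change sign. Bravo, Fernández and Gasull [2] proved the bound when $a_0b_0=0$. Gasull posed the general case as Problem 6 of [4], and Bravo, Fernández and Ojeda [3] gave a further partial answer.

The problem was solved in [8]. That proof computes the sign of the second derivative of the return map at a non-hyperbolic cycle. It then uses rotated families to continue cycles to parameter values covered by [1] and [2]. It also needs the Lyapunov constants of $x=0$ up to order four, a non-existence lemma, and separate counts in $x>0$ and $x<0$.

Huang, Tian and Zhao [5] later reproved the theorem as a case of a criterion for coefficients in a three-dimensional extended Chebyshev space. I have not had access to the full text of [5], so the comparison of methods here is with [8].

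### What is new

The contribution is a direct proof of the following statement.

**Proposition.** *If $f$ and $g$ are linearly independent, then (1) has at most two non-zero periodic solutions.*

The proof works with one fixed equation, treats positive and negative solutions together, and has no case distinctions. It uses none of the ingredients listed above, not even the theorems of [1] and [2]. Its only analytic tools are uniqueness of solutions and Rolle's theorem.

Two devices are borrowed. Taking logarithms of differences of periodic solutions is classical for Riccati and Abel equations (see [6] for background). Comparing the two monotone branches of a periodic function at equal heights is used in [8], following [7], where the function is a single limit cycle. The new steps are to apply this comparison to the *difference* of two reciprocal solutions, which gives a triangular pair of linear equations, and to finish with chords.

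Section 2 proves the Proposition, and Section 3 deduces Theorem 1. Section 4, which is not needed for Theorem 1, shows that the same argument covers Chebyshev coefficients, with no differentiability assumption.

## 2. Proof of the Proposition

We use Rolle's theorem in the following form.

**Lemma.** *Let $w$ be continuous on a compact interval and vanish at both ends. Suppose that $w'=pw+q$ in the interior, where $p$ is continuous and integrable. Then $q$ vanishes at some interior point.*

*Proof.* Apply Rolle's theorem to $we^{-\int p}$, whose derivative is $qe^{-\int p}$. ∎

Identify $t$ with the point $(\cos t,\sin t)$ of the unit circle. Then $f$ and $g$ are restrictions of affine functions on the plane, which we denote by the same letters.

Suppose that $f,g$ are linearly independent and that (1) has three non-zero periodic solutions. By uniqueness, these solutions never vanish and never meet. The substitution $y=-1/x$ turns them into nowhere vanishing periodic solutions $y_1<y_2<y_3$, of any signs, of

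$$\dot y=f-\frac gy. \tag{2}$$

Subtracting two copies of (2) gives

$$\frac{d}{dt}\log(y_j-y_1)=\frac{g}{y_1y_j}\qquad (j=2,3). \tag{3}$$

### Step 1. A new independent variable

Put $s=\log(y_2-y_1)$, so that $\dot s=g/(y_1y_2)$. Since $s$ is periodic and $g\not\equiv0$, the function $g$ changes sign on the circle. Hence $\{g=0\}$ is a line that cuts the circle into two arcs, one on each side of it.

Inside each arc we have $\dot s\neq0$, and the two arcs have the same end points. So $s$ is a coordinate on each closed arc, with the same range $[\alpha,\beta]$.

For a function $\varphi$ on the circle, write $\varphi(s)$ and $\bar\varphi(s)$ for its values at the points with coordinate $s$ on the first and second arc. If $\varphi$ is smooth on the circle, these two functions are continuous on $[\alpha,\beta]$, smooth on $(\alpha,\beta)$, and equal at $\alpha$ and at $\beta$. A prime denotes $d/ds$.

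Put $u=f/g$ and $v=y_3-y_1$. Dividing (2) and (3) by $\dot s$ gives, on $(\alpha,\beta)$,

$$y_1'=u\,y_1y_2-y_2,\qquad v'=\frac{v\,y_2}{y_3}. \tag{4}$$

The same equations hold with bars. The function $u$ may be unbounded, but it is integrable on $(\alpha,\beta)$, because $u\,ds=f\,dt/(y_1y_2)$.

### Step 2. The functions $u$ and $\bar u$ agree at two points

Since $y_2-y_1=e^s=\bar y_2-\bar y_1$, we may define

$$D=y_1-\bar y_1=y_2-\bar y_2,\qquad E=v-\bar v.$$

Both $D$ and $E$ vanish at $\alpha$ and $\beta$. We have $y_3-\bar y_3=D+E$, and

$$y_1y_2-\bar y_1\bar y_2=(y_1+\bar y_2)D,\qquad 
y_2\bar y_3-\bar y_2y_3=(\bar y_3-\bar y_2)D-\bar y_2E.$$

Subtract the barred equations (4) from the unbarred ones and use these two identities. This gives

$$D'=\big(u(y_1+\bar y_2)-1\big)\,D+\bar y_1\bar y_2\,(u-\bar u), \tag{5}$$

$$E'=\frac{y_2\bar y_3-\bar v\,\bar y_2}{y_3\bar y_3}\,E+\frac{\bar v\,(\bar y_3-\bar y_2)}{y_3\bar y_3}\,D. \tag{6}$$

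In each equation, the first coefficient is continuous and integrable on $(\alpha,\beta)$, and the second coefficient never vanishes.

By the Lemma applied to (6), $D(\sigma)=0$ for some $\sigma\in(\alpha,\beta)$. Now apply the Lemma to (5) on $[\alpha,\sigma]$ and on $[\sigma,\beta]$. We obtain $\alpha<s_1<s_2<\beta$ with

$$u(s_i)=\bar u(s_i)=:\lambda_i\qquad(i=1,2). \tag{7}$$

### Step 3. Two chords

Let $C_i$ be the chord joining the two points of the circle at which $s=s_i$. Around the circle, $s$ increases from $\alpha$ to $\beta$ and then decreases back. So the four end points occur in the order $s_1,s_2,s_2,s_1$, and the chords $C_1$ and $C_2$ are disjoint.

Each $C_i$ joins the two arcs, so it meets the line $\{g=0\}$ at a point $P_i$. Since the chords are disjoint, $P_1\ne P_2$.

By (7), the affine function $f-\lambda_i g$ vanishes at both ends of $C_i$, hence on all of $C_i$. Therefore $f(P_i)=\lambda_i g(P_i)=0$.

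Thus $f$ vanishes at two distinct points of the line $\{g=0\}$, and so on the whole line. Hence $f$ is a constant multiple of $g$, a contradiction. ∎

## 3. Proof of Theorem 1

It remains to treat linearly dependent coefficients and to give an example. Both arguments are standard and appear in [1]. We include them for completeness.

**Upper bound.** If $f,g$ are independent, the Proposition gives at most three periodic solutions, including $x=0$.

If they are dependent, then (1) has the form $\dot x=h(t)Q(x)$, where $Q(x)=x^2(\kappa x+\mu)\not\equiv0$. The roots of $Q$ give at most two constant solutions. Any other solution on $[0,2\pi]$ avoids these roots and satisfies

$$\int_{x(0)}^{x(2\pi)}\frac{d\xi}{Q(\xi)}=\int_0^{2\pi}h(t)\,dt.$$

If the right side is non-zero, no such solution is periodic, so there are at most two limit cycles. If it is zero, every solution defined on $[0,2\pi]$ is periodic. The initial values of these solutions form an open set, so there is no limit cycle.

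**Sharpness.** Take $g=\varepsilon\sin t$ and $f=\cos t-\varepsilon$. Equation (2) becomes

$$\dot y=\cos t-\varepsilon\Big(1+\frac{\sin t}{y}\Big).$$

Let $y(0)=c$ with $\frac{13}{12}\le|c|\le\frac54$. For $\varepsilon=0$ the solution is $c+\sin t$, which has no zeros. By continuous dependence, for small $\varepsilon$ all these solutions exist on $[0,2\pi]$ and have no zeros, and

$$\lim_{\varepsilon\to0}\frac{y(2\pi)-c}{2\pi\varepsilon}
=-\frac1{2\pi}\int_0^{2\pi}\Big(1+\frac{\sin t}{c+\sin t}\Big)dt
=\frac{|c|}{\sqrt{c^2-1}}-2.$$

This limit equals $\frac35$ at $|c|=\frac{13}{12}$ and $-\frac13$ at $|c|=\frac54$. For small $\varepsilon>0$, the intermediate value theorem therefore gives one periodic solution with $c>0$ and one with $c<0$.

Together with $x=0$, we obtain three periodic solutions of (1). Since $f,g$ are independent, the Proposition shows that there are no others. So all three are limit cycles. ∎

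## 4. Complement: Chebyshev coefficients

Section 2 used only the convexity of the circle. It therefore also gives a bound of the kind obtained in [5].

**Theorem 2.** *Let $f_0,f_1,f_2$ be continuous on $[0,T]$, with $f_0>0$ on $(0,T)$. Suppose that every non-trivial linear combination of them has at most two zeros in $(0,T)$. If $f,g$ lie in their span, then $\dot x=gx^3+fx^2$ has at most three isolated solutions with $x(0)=x(T)$.*

*Proof.* The dependent case is as in Section 3. Suppose that $f,g$ are independent and that there are three non-zero solutions with $x(0)=x(T)$.

Replace the unit circle by the curve $\gamma=(f_1/f_0,f_2/f_0)$, $0<t<T$. Then $f=f_0F(\gamma)$ and $g=f_0G(\gamma)$, with $F,G$ affine. The determinant $\det(f_i(t_j))$ never vanishes on the connected set $0<t_0<t_1<t_2<T$, so it has constant sign. Hence finitely many points of $\gamma$, taken in order, are consecutive vertices of a strictly convex polygon.

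Glue $0$ to $T$. The function $s$ is continuous on the resulting circle. It has a non-zero derivative outside at most three points, namely the glued point and the zeros of $g$. Local maxima and minima alternate, so there is exactly one of each. We again obtain two arcs on which $g$ has opposite signs, and (5) and (6) hold for $s$ outside a finite set. From now on we omit these exceptional values.

The chord at level $s$ meets the line $\{G=0\}$ at a point $P_s$. This point moves strictly monotonically with $s$, because the middle one of any three chords separates the other two. Linear interpolation along the chord gives

$$F(P_s)=\frac{G\bar G}{\bar G-G}\,(u-\bar u),$$

where the fraction is non-zero and has constant sign.

With finitely many exceptional points, the proof of the Lemma still shows that $q$ cannot be always positive or always negative. Since $D$ is continuous, (6) again gives a zero $\sigma\in(\alpha,\beta)$ of $D$. By (5), $F(P_s)$ then fails to keep a strict sign on each of $(\alpha,\sigma)$ and $(\sigma,\beta)$. So $F$ has a zero in each of two disjoint intervals of the line $\{G=0\}$. Hence $F$ is a multiple of $G$, a contradiction. ∎
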